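\documentclass{elsarticle}
\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\fix}{\operatorname{\mathsf F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}
\title{An elementary proof of a P{\'o}lya--Carlson dichotomy\\
for solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short elementary proof of the theorem of Bell, Miles and Ward
that the zeta function of a solenoid automorphism involving finitely many
places is rational or has a natural boundary. The proof exhibits a dense
set of singularities, and does not need their hypothesis on eigenvalues of
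modulus one.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let~$\theta$ be an ergodic automorphism of a solenoid, that is, of a compact
connected abelian group of finite dimension. Write~$\fix_\theta(n)$ for the
number of points fixed by~$\theta^n$, and
\[
\zeta_\theta(z)=\exp\sum_{n\ge1}\frac{\fix_\theta(n)}{n}z^n
\]
for the dynamical zeta function. Miles~\cite{Miles}
expressed~$\fix_\theta(n)$ as a product over places of number fields. Bell,
Miles and Ward~\cite[Th.~15]{BMW} proved that if this product is finite and
no eigenvalue of~$\theta$ has modulus one, then~$\zeta_\theta$ is rational or
has its circle of convergence as a natural boundary, and they determined
which alternative holds. Their proof combines the P{\'o}lya--Carlson theorem,
the Hadamard quotient theorem, and a result of Myerson and van der Poorten on
the values of linear recurrence sequences.

Several other approaches have been found since. Royals and
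Ward~\cite[App.~A]{BC} treat related series over~$\mathbb{Q}$ using
functional equations in the manner of Mahler. Bell, Gunn, Nguyen and
Saunders~\cite{BGNS} use Hankel determinants and P{\'o}lya's inequality to
generalize the P{\'o}lya--Carlson theorem, and their criterion underlies the
dichotomy of Byszewski, Cornelissen and Houben~\cite[Th.~C]{BCH} for a wider
class of hyperbolic systems. The hypothesis on eigenvalues was removed by
Baril Boudreau, Holmes and Nguyen~\cite{BHN}, whose argument uses the
Subspace Theorem.

Our purpose is to prove the theorem, in this stronger form, from the triangle
inequality, the pigeonhole principle and the geometric series. Along the
radius to a root of unity of suitable prime power order, the generating
function of the periodic points is a difference of two series. The first
oscillates and is negligible. The second has non-negative terms, a positive
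proportion of which are large.

The use of radial limits at roots of unity is classical (see
Knopp~\cite{Knopp} for Lambert series). In dynamics, Everest, Stangoe and
Ward~\cite[Prop.~2]{ESW} found singularities at roots of unity of prime power
order in one example. The closest precedent for our argument
is~\cite[Th.~9]{BMW}, which isolates a positive subseries for one-dimensional
solenoids by a case analysis based on explicit formulas for valuations. Here
the single identity~\eqref{split} takes the place of that analysis, in every
dimension.

Section~\ref{one} shows the idea in an example, and shows that the
restriction to finitely many places cannot be dropped. The proof is in
Section~\ref{general}, which does not depend on Section~\ref{one}.

\section{Two one-dimensional solenoids}\label{one}

Let~$R$ be a subring of~$\mathbb{Q}$ containing~$\frac12$, and let~$\theta$
be dual to multiplication by~$2$ on~$R$. By
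duality,~$\fix_\theta(n)=|R/(2^n-1)R|$. This is what remains of~$2^n-1$ once
the primes invertible in~$R$ have been removed.

\begin{example}
Take~$R=\mathbb{Z}[\frac16]$, the system studied in~\cite{ESW}.
Then~$\fix_\theta(n)=(2^n-1)f(n)$, where~$f(n)=|2^n-1|_3$ equals~$1$ for
odd~$n$ and~$\frac13|n|_3$ for even~$n$. Let~$\omega$ be a root of unity of
order~$3^e>1$, and let~$n^*$ be the largest divisor of~$n$ not divisible
by~$3^e$. For each~$n$, either~$n^*=n$ or~$\omega^n=1$, so for~$0<r<1$
\[
\sum_{n\ge1}f(n)(r\omega)^n
=\sum_{n\ge1}f(n^*)(r\omega)^n-\sum_{n\ge1}\bigl(f(n^*)-f(n)\bigr)r^n.
\]
The sequence~$f(n^*)$ has period~$2\cdot3^{e-1}$, so the first sum on the
right is bounded as~$r\to1^-$. The second tends to infinity, since its
coefficients are non-negative, and are at least~$2\cdot3^{-e-1}$
when~$2\cdot3^e\mid n$. Thus~$\sum f(n)z^n$ is singular at a dense set of
points of the unit circle.
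\end{example}

The picture can be quite different when infinitely many primes are inverted.

\begin{example}
Let~$T$ be the set of odd primes modulo which~$2$ has odd order, and form~$R$
by inverting every prime outside~$T$. If~$n=2^am$ with~$m$ odd, then
\[
2^n-1=(2^m-1)\prod_{0\le i<a}(2^{2^im}+1).
\]
Every prime dividing~$2^m-1$ lies in~$T$. No prime dividing one of the other
factors does, because~$-1$ is a power of~$2$ modulo such a prime.
Hence~$\fix_\theta(n)=2^m-1$, which is~$2^n-1$ for odd~$n$ and is less
than~$2^{n/2}$ for even~$n$. It follows that
\[
\zeta_\theta(z)=\left(\frac{1+2z}{1-2z}\right)^{1/2}\exp E(z),
\]
with~$E$ holomorphic for~$|z|<2^{-1/2}$. So~$\zeta_\theta$ is irrational and
has radius of convergence~$\frac12$, yet it continues across every point
of~$|z|=\frac12$ other than~$\pm\frac12$. The dichotomy proposed
in~\cite{BMW}, with the natural boundary on the circle of convergence,
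therefore does not hold for all compact group automorphisms.
\end{example}

\section{Solenoids of any dimension}\label{general}

For a finite place~$v$ of a number field, with residue field of
cardinality~$q$, we normalize~$|\cdot|_v$ to take the value~$1/q$ on a
uniformizer. The theorem is phrased in terms of the following formula of
Miles~\cite[Th.~1.1]{Miles}, rewritten as in~\cite{BMW} by means of the
product formula.

\begin{proposition}\label{formula}
For an ergodic automorphism~$\theta$ of a solenoid there are number
fields~$\mathbb{K}_1,\dots,\mathbb{K}_k$, elements~$\xi_j\in\mathbb{K}_j$
that are not roots of unity, and sets~$S_j$ of finite places
of~$\mathbb{K}_j$, such that for all~$n\ge1$
\begin{equation}\label{count}
\fix_\theta(n)=\prod_{j=1}^k
\Biggl(\,\prod_{\sigma:\mathbb{K}_j\hookrightarrow\mathbb{C}}
|\sigma(\xi_j)^n-1|\prod_{v\in S_j}|\xi_j^n-1|_v\Biggr).
\end{equation}
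\end{proposition}

\begin{theorem}\label{main}
In the setting of Proposition~\ref{formula}, suppose that every~$S_j$ is
finite. If~$|\xi_j|_v\neq1$ for all~$j$ and all~$v\in S_j$,
then~$\zeta_\theta$ is rational. Otherwise the circle of convergence
of~$\zeta_\theta$ is a natural boundary, even for meromorphic continuation.
\end{theorem}

With the further hypothesis that no~$\sigma(\xi_j)$ has modulus one, this
is~\cite[Th.~15]{BMW}. Without it, the dichotomy is due to~\cite{BHN}.

We first remove the exponential growth from~\eqref{count}. This step is
standard (see Smale~\cite{Smale} and~\cite[Sec.~3]{BMW}). Let~$V$ be the
disjoint union of the sets~$\{v\in S_j:|\xi_j|_v=1\}$, and
write~$\xi_v=\xi_j$ for~$v$ in the~$j$th set. Every other~$v\in S_j$
contributes~$\max\{1,|\xi_j|_v\}^n$ to~\eqref{count}. List the
numbers~$\sigma(\xi_j)$ with multiplicity, replace those of modulus greater
than~$1$ by their inverses, and call the result~$\beta_1,\dots,\beta_d$. Then
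there is a constant~$\Lambda\ge1$ with
\[
\fix_\theta(n)=\Lambda^nf(n)g(n),\qquad
f(n)=\prod_{v\in V}|1-\xi_v^n|_v,\qquad
g(n)=\prod_{i=1}^d|1-\beta_i^n|.
\]
Here~$0<f(n)\le1$ and~$0<g(n)\le2^d$. The real~$\beta_i$ lie in~$(-1,1)$ and
the others come in conjugate pairs, so
\begin{equation}\label{expand}
g(n)=\prod_{i=1}^d(1-\beta_i^n)
=\sum_{I\subseteq\{1,\dots,d\}}(-1)^{|I|}\beta_I^n,
\qquad\text{where }\beta_I=\prod_{i\in I}\beta_i.
\end{equation}

The first lemma contains all the arithmetic that we need.

\begin{lemma}\label{arithmetic}
Suppose that~$V$ contains a place~$w$, with residue field of cardinality~$q$
and characteristic~$p$.
\begin{enumerate}
\item[\rm(a)] If~$m\mid n$, then~$f(n)\le f(m)$.
\item[\rm(b)] If~$(q-1)\mid n$, then~$f(pn)\le\frac12f(n)$.
\item[\rm(c)] For each~$\epsilon>0$ there is an~$N\ge1$
with~$|f(n)-f(\gcd(n,N))|\le\epsilon$ for all~$n\ge1$.
\end{enumerate}
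\end{lemma}

\begin{proof}
For~$v\in V$ and~$t>0$, the inequality~$|1-\xi_v^n|_v\le t$ says
that~$\xi_v^n=1$ in a certain finite quotient of the valuation ring.
As~$\xi_v$ is a unit, the integers~$n$ satisfying it form a non-zero subgroup
of~$\mathbb{Z}$. Hence
\begin{equation}\label{gcd}
|1-\xi_v^{\gcd(m,n)}|_v=\max\{|1-\xi_v^m|_v,\,|1-\xi_v^n|_v\}.
\end{equation}
This gives~(a), factor by factor. In~(b), the element~$x=\xi_w^n$ reduces
to~$1$ in the residue field, so~$(1-x^p)/(1-x)=1+x+\dots+x^{p-1}$ reduces
to~$0$. Thus the factor at~$w$ is at least halved, and the others do not
increase. For~(c), choose~$N$ with~$|1-\xi_v^N|_v\le\epsilon/|V|$ for
all~$v\in V$. By~\eqref{gcd}, replacing~$n$ by~$\gcd(n,N)$ changes each
factor of~$f$ by at most~$\epsilon/|V|$, and all the factors lie in~$[0,1]$.
\qed\end{proof}

The second shows that~$f(n)g(n)$ is not small on average.

\begin{lemma}\label{pigeonhole}
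For every integer~$M\ge1$,
\[
\liminf_{r\to1^-}\,(1-r)\sum_{n\ge1,\;M\mid n}f(n)g(n)r^n>0.
\]
\end{lemma}

\begin{proof}
The product~$f(n)g(n)$ has~$s=|V|+d$ factors. Each has the
form~$\phi(n)=\|1-x^n\|$, where~$\|\cdot\|$ is an absolute
value,~$\|x\|\le1$, and~$x$ is not a root of unity.
Since~$1-x^m=(1-x^{n+m})-x^m(1-x^n)$, we have
\[
\phi(m)\le\phi(n+m)+\phi(n).
\]
Let~$2\eta>0$ be the least value taken by any of the factors
at~$M,2M,\dots,sM$. In a block of~$s+1$ consecutive positive multiples
of~$M$, each factor is then less than~$\eta$ at most once. So every such
block contains an~$n$ with~$f(n)g(n)\ge\eta^s$, and the sum is at
least~$\eta^s\sum_{j\ge1}r^{j(s+1)M}$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{main}]
If~$V$ is empty, then~$f=1$, and~\eqref{expand} gives the rational function
\[
\zeta_\theta(z)=\prod_I(1-\Lambda\beta_Iz)^{(-1)^{|I|+1}}.
\]

Otherwise, take~$p$ and~$q$ as in Lemma~\ref{arithmetic}, and
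put~$F(z)=\sum_{n\ge1}f(n)g(n)z^n$ for~$|z|<1$. Let~$e\ge1$ be so large that
no~$\beta_I$ is a root of unity of order divisible by~$p^e$, and let~$\omega$
be any root of unity of order~$p^e$. Write~$n^*$ for the largest divisor
of~$n$ not divisible by~$p^e$. For each~$n$, either~$n^*=n$ or~$\omega^n=1$,
so for~$0<r<1$
\begin{equation}\label{split}
F(r\omega)=
\underbrace{\sum_{n\ge1}f(n^*)g(n)(r\omega)^n}_{A(r)}
-\underbrace{\sum_{n\ge1}\bigl(f(n^*)-f(n)\bigr)g(n)r^n}_{B(r)}.
\end{equation}

To estimate~$A$, let~$\epsilon>0$ and take~$N$ from
Lemma~\ref{arithmetic}(c). Since~$\gcd(n^*,N)=\gcd(n,N^*)$, the
sequence~$f(n^*)$ is within~$\epsilon$ of the sequence~$f(\gcd(n,N^*))$. The
latter has period~$N^*$, so its generating function~$H(z)$ is a polynomial
divided by~$1-z^{N^*}$. By~\eqref{expand},
\[
\Bigl|A(r)-\sum_I(-1)^{|I|}H(r\omega\beta_I)\Bigr|\le\frac{2^d\epsilon}{1-r}.
\]
As~$p^e\nmid N^*$, the equation~$(\omega\beta_I)^{N^*}=1$ would
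make~$\beta_I$ a root of unity of order divisible by~$p^e$, which we have
excluded. So each~$H(r\omega\beta_I)$ stays bounded as~$r\to1^-$.
Since~$\epsilon$ was arbitrary,~$(1-r)A(r)\to0$.

The terms of~$B$ are non-negative by Lemma~\ref{arithmetic}(a). If~$n$ is a
multiple of~$M=p^e(q-1)$, then~$pn^*\mid n$ and~$(q-1)\mid n^*$,
so~$f(n)\le f(pn^*)\le\frac12f(n^*)$ by Lemma~\ref{arithmetic}(a) and~(b).
Hence~$B(r)\ge\sum_{M\mid n}f(n)g(n)r^n$. Lemma~\ref{pigeonhole}
and~\eqref{split} now give
\begin{equation}\label{negative}
\limsup_{r\to1^-}\,(1-r)\Re F(r\omega)<0.
\end{equation}

Thus~$F$ is unbounded near each such~$\omega$, and as~$e$ varies these points
are dense in the unit circle. The function~$\zeta_\theta$ is holomorphic and
non-zero for~$|z|<1/\Lambda$, where
\[
z\zeta_\theta'(z)/\zeta_\theta(z)=F(\Lambda z).
\]
If~$\zeta_\theta$ continued meromorphically across a point
of~$|z|=1/\Lambda$, then so would~$F(\Lambda z)$, and its poles would be
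dense in an arc. This is impossible, so~$|z|=1/\Lambda$ is the circle of
convergence of~$\zeta_\theta$ and is a natural boundary.
\qed\end{proof}

\begin{remark}
Since~$r\frac{d}{dr}\log|\zeta_\theta(r\omega/\Lambda)|=\Re F(r\omega)$,
integrating~\eqref{negative} shows that $\zeta_\theta(r\omega/\Lambda)\to0$
as~$r\to1^-$. The boundary zeros found in~\cite{ESW} therefore occur in every
irrational case of Theorem~\ref{main}. Under the hypothesis
of~\cite[Th.~15]{BMW} we have~$|\beta_I|<1$ for all~$I\neq\varnothing$,
so~$\omega$ may be any root of unity of~$p$-power order other than~$1$.
\end{remark}

Our last example has eigenvalues of modulus one.

\begin{example}
Let~$\theta$ be dual to multiplication by~$\xi=(2+i)/(2-i)$
on~$\mathbb{Z}[i,\frac15]$. The finite places in~\eqref{count} are the two
above~$5$, at which~$\xi$ has absolute values~$5$ and~$\frac15$.
So~$\Lambda=5$, the set~$V$ is empty, and
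\[
\zeta_\theta(z)=\frac{1-6z+25z^2}{(1-5z)^2}.
\]
If the ring is enlarged to~$\mathbb{Z}[i,\frac1{10}]$, then~$V$ consists of
the place above~$2$. Each~$\beta_I$ is one of~$1$,~$\xi$
and~$\overline{\xi}$, so every~$e\ge1$ is allowed in the proof. The
circle~$|z|=\frac15$ is now a natural boundary, and~$\zeta_\theta$ has radial
limit zero at~$\omega/5$ for every root of unity~$\omega\neq1$ of~$2$-power
order.
\end{example}

\end{document}
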